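\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\cR}{\mathcal R}\newcommand{\cO}{\mathcal O}\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cL}{\mathcal L}\newcommand{\cU}{\mathcal U}\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\mathbf D}\newcommand{\bB}{\mathbf B}\newcommand{\sT}{\mathsf T}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
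\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\unr}{unr}\DeclareMathOperator{\res}{res}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ES}{ES}\DeclareMathOperator{\HT}{HT}\DeclareMathOperator{\Frob}{Frob}

\title{Non-criticality of all refinements in $p$-adic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A crystalline representation of dimension $n$ is called generic if all $n!$ of its refinements are non-critical. We consider eigenvarieties of definite unitary groups of any rank, at an odd totally split prime. We prove that generic classical points are Zariski dense in every component which has a Steinberg place and reaches the boundary of weight space. This includes every Hida family with a Steinberg place. We also give a local criterion for the same conclusion on an arbitrary component.
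\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix an odd prime $p$. The geometry of an eigenvariety at a classical point depends on the position of a Frobenius-stable flag, the refinement, relative to the Hodge filtration. If the two are in general position, the corresponding triangulation extends to a neighborhood \cite{KPX,Liu}. Otherwise the point is called critical. Bergdall showed that at such a point only the non-critical steps extend, and that the weight map ramifies \cite{Bgd}. The local geometry at critical points is now known in detail \cite{BHS}.

Much less is known about when critical refinements occur. For modular forms, Coleman and Greenberg asked whether they arise only from complex multiplication. In higher rank one expects that an automorphic representation which is not a functorial lift typically has no critical refinement at all. We prove a form of this expectation in $p$-adic families.

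\subsection{Generic crystalline representations}
Let $D$ be a crystalline $(\varphi,\Gamma)$-module for $\Q_p$, with Hodge--Tate weights $k_1<\dots<k_n$ and distinct Frobenius eigenvalues $\phi_1,\dots,\phi_n$. For $J\subsetneq\{1,\dots,n\}$, let $D_J\subset D_{\cris}(D)$ be the sum of the eigenlines indexed by $J$.

\begin{definition}
The subset $J$ is non-critical if $D_J\cap\Fil^{k_{|J|+1}}=0$. We say that $D$ is \emph{generic} if every $J$ is non-critical. Equivalently, all $n!$ refinements of $D$ are non-critical.
\end{definition}

This notion is due to Chenevier \cite{Ch2}. A generic $D$ is indecomposable, but for $n\geq3$ genericity is a stronger condition.

\subsection{Genericity on eigenvarieties}
Let $F$ be a CM field in which $p$ splits completely. Let $X$ be an irreducible component of the eigenvariety of a definite unitary group in $n$ variables, in the standard setting recalled in Section \ref{ss:eigen}. A classical point is generic if its Galois representation is crystalline and generic at every place above $p$.

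We say that $X$ \emph{has a Steinberg place} if one of its classical points is a twist of the Steinberg representation at a split place $\lambda\nmid p$. We say that $X$ \emph{reaches the boundary} if the corresponding component of the extended eigenvariety \cite{JN1} has a point of characteristic $p$.

\begin{theoremA}[Theorem \ref{thm:main}]
If $X$ has a Steinberg place and reaches the boundary, then the generic classical points are Zariski dense in $X$. They accumulate at every point of algebraic weight.
\end{theoremA}

There is no condition on $n$ or on the residual representation. Some hypothesis is necessary, since endoscopic components have no generic points. Hida families reach the boundary, being finite over the Iwasawa algebra. Johansson and Newton ask whether every component does \cite[Question 1.4.1]{JN1}, and this is known for definite quaternion algebras over $\Q$ \cite{LWX}. We do not know how to replace the Steinberg place by a large image hypothesis, and we prove nothing about an individual classical point.

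For $n=2$, Ghate and Vatsal proved under residual hypotheses that a locally split Hida family has complex multiplication \cite{GV}; see \cite{BGV} for Hilbert modular forms. Deo and Palvannan obtained analogues for $\mathrm{GSp}_4$, assuming the pseudo-nullity and cyclicity of certain Selmer groups \cite{DP}. For $n=3$, Chenevier proved that a weak form of genericity holds on a dense subset of the infinite fern \cite{Ch2}. Hernandez and Schraen point out that even this is unclear for $n\geq4$ \cite[Introduction]{HS}, and the arguments of \cite{HMS,HS} are designed to avoid the question. Theorem A gives full genericity, on a single component.

\subsection{A local criterion}
A family carries only one triangulation $P_\bullet$. The other refinements of its crystalline points do not vary analytically, so their non-criticality is not visibly an open condition. Nevertheless it is controlled by the $n-1$ \emph{adjacent extensions} $P_{i+1}/P_{i-1}$.

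\begin{theoremB}[Theorem \ref{thm:local}]
In a triangulated family of $(\varphi,\Gamma)$-modules with freely varying weights, generic crystalline points are Zariski dense provided that the adjacent extensions are non-split.
\end{theoremB}

The criterion is sharp, because a split adjacent extension produces a critical refinement. On an eigenvariety it can be tested at one point, with no Steinberg or boundary hypothesis (Corollary \ref{cor:criterion}).

To prove Theorem B we move one weight at a time. We start at a non-dominant weight, where non-splitting is equivalent to a failure of the de Rham property. That failure does not depend on the refinement, so non-splitting propagates between refinements. We then return to dominant weights. There each relevant minor of the Hodge filtration is a linear combination of Euler factors, which cannot cancel because their poles are distinct.

To deduce Theorem A we suppose that an adjacent extension splits along $X$. Following the idea of Ghate and Vatsal, we specialize to an irregular weight, where the Galois representation becomes Hodge--Tate. We then produce a classical holomorphic form of scalar weight $n-1$ on a Shimura variety for $U(i,n-i)$. Such a form cannot be Steinberg at $\lambda$, for a reason of $\lambda$-adic integrality.

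The principle that Hodge--Tate classes of irregular weight are classical is due to Pan for modular curves \cite{Pan}, and was extended to $\mathrm{GSp}_4$ in \cite{BCGP}. We prove the case we need by an explicit cocycle. The integrality statement is a bound of Katz--Mazur type, as in \cite{FP,BP}. The use of the boundary to reach small weights comes from \cite{PX}.

\subsection{Organization}
Section \ref{s:review} collects known results and Section \ref{s:local} proves Theorem B. Section \ref{s:irregular} concerns forms of irregular weight. Section \ref{s:boundary} constructs families of cohomology classes near the boundary, and Section \ref{s:main} proves Theorem A. The appendix contains a version of Hartogs' theorem.

\subsection{Notations and conventions}
We normalize $v_p(p)=1$ and fix $\bar\Q_p\simeq\C$. We write $z$ for the identity character of $\Q_p^\times$. The cyclotomic character $\varepsilon$ corresponds to $z|z|$ and has weight $-1$. The Robba ring $\cR$ has variable $T$, and $t=\log(1+T)$. Thus $t\cR=\cR(z)$, and $\cR(z^{-k}\unr(\phi))$ is crystalline with weight $k$ and eigenvalue $\phi$. Coefficient fields are enlarged when convenient.

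\section{Review of $(\varphi,\Gamma)$-modules and eigenvarieties}\label{s:review}

\subsection{$(\varphi,\Gamma)$-modules}
We use the following facts, for which see \cite{Ber}, \cite[Chapter 2]{BC} and \cite{KPX}.
\begin{enumerate}
\item[(P1)] Crystalline $(\varphi,\Gamma)$-modules are equivalent to filtered $\varphi$-modules via $D_{\cris}(D)=D[1/t]^\Gamma$. An element $f$ lies in $\Fil^k$ if and only if, for large $m$, $t^{-k}\varphi^m(f)$ has no pole at the points $\zeta-1$ with $\zeta$ of order $p^m$.
\item[(P2)] If $D'\subset D$ and $D/D'$ are de Rham, and all weights of $D'$ are smaller than all weights of $D/D'$, then $D$ is de Rham. A de Rham successive extension of crystalline modules is crystalline if no two eigenvalues have ratio $p$.
\item[(P3)] Over an affinoid, cohomology is computed by a perfect complex which commutes with base change. So $\dim H^0(D_x)$ is upper semi-continuous. If the base is reduced and $\dim H^0(D_x)$ and $\dim H^2(D_x)$ are constant, then all cohomology groups are projective and commute with base change.
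\item[(P4)] If a submodule of an \'etale $(\varphi,\Gamma)$-module has determinant $\cR(\eta)$, then $v_p(\eta(p))\geq0$.
\end{enumerate}

\subsection{Eigenvarieties}\label{ss:eigen}
Let $F/F^+$ be a CM extension which is unramified at all finite places, so that $F^+\neq\Q$. Assume that $p$ splits completely in $F$, and let $S_p$ contain one place from each conjugate pair above $p$. Let $G_0$ be the unitary group of a definite Hermitian space of dimension $n\geq 2$, quasi-split at all finite places. Fix a tame level which is hyperspecial at inert places. Let $\sT$ be the diagonal torus of $\prod_{v\in S_p}\GL_n$, and let $\tau_p$ be $\mathrm{diag}(p^{n-1},\dots,p,1)$ in every factor.

The eigenvariety carries a pseudocharacter of $G_F$, and so a semisimple representation $\rho_x$ at each point $x$. It also carries a character $\chi=(\chi_{v,j})$ of $\sT(\Q_p)$. The weight is $\chi|_{\sT(\Z_p)}$, and the eigenvalue of the normalized operator $U_p$ is $\chi(\tau_p)$. Put
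\[
\delta_{v,j}=\chi_{v,j}\varepsilon^{1-j},\qquad D_{v,x}=D_{\mathrm{rig}}(\rho_x|_{G_{F_v}}).
\]
We recall the following from \cite{Ch1} and \cite[Chapter 7]{BC}.
\begin{enumerate}
\item[(E1)] The Sen weights of $D_{v,x}$ are the weights of the $\delta_{v,j,x}$.
\item[(E2)] Each irreducible component has Zariski open image in weight space. Each point has a basis of affinoid neighborhoods whose irreducible components are finite and surjective over polydiscs in weight space.
\item[(E3)] Suppose that the weight of $x$ is a dominant algebraic character times a character of finite order. If $v_p(\chi_x(\tau_p))$ is smaller than every gap between Sen weights, then $x$ is classical.
\item[(E4)] On the Zariski open set where $\rho_x$ is irreducible, the $\rho_x$ form a family \'etale locally. Near points of algebraic weight, $D_v$ is a refined family with parameter $(\delta_{v,j})_j$ in the sense of \cite[Section 6]{Bgd}.
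\end{enumerate}
For $1\leq i<n$ we set
\[
\eta_{v,i}=\delta_{v,1}\cdots\delta_{v,i-1}\delta_{v,i},\qquad
\eta'_{v,i}=\delta_{v,1}\cdots\delta_{v,i-1}\delta_{v,i+1}.
\]

\section{Generic points in triangulated families}\label{s:local}

\begin{definition}
A \emph{triangulated family with freely varying weights} consists of finitely many $(\varphi,\Gamma)$-modules $D_v$ of rank $n$ over an affinoid $\Omega$, with triangulations $P_{v,\bullet}$ of parameters $(\delta_{v,j})_j$. We require that the characters $\delta_{v,j}|_{\Z_p^\times}$ identify $\Omega$ with a product of closed discs, each centered at an algebraic character. A point is \emph{algebraic} if each $\delta_{v,j}|_{\Z_p^\times}$ specializes to $z^{-k_{v,j}}$ with $k_{v,j}\in\Z$.
\end{definition}

Fix any $C\geq 2+2\sup|v_p(\delta_{v,j}(p))|$. At an algebraic point the eigenvalues are $\phi_j=\delta_j(p)p^{k_j}$. If $|k_j-k_l|\geq C$, then $v_p(\phi_j)$ and $v_p(\phi_l)$ differ by at least $2$. We say that a sequence of weights has \emph{large gaps} if $k_{j+1}-k_j\geq C$ for all $j$. By (P2), a fiber with large gaps is crystalline with distinct eigenvalues.

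\subsection{Two lemmas over a disc}
Let $Y\subset\Omega$ be a closed disc.

\begin{lemma}\label{lem:constant}
Let $D'$ be a triangulated $(\varphi,\Gamma)$-module over $Y$ with parameter $(z^{-k_j}\unr(\phi_j))_j$, a subquotient of some $D_v$. Assume that the $k_j$ are constant integers with large gaps, the smallest being $k$. Then there are $\Gamma$-invariant elements $f_j\in t^kD'$ with $\varphi(f_j)=\phi_jf_j$ which specialize to a basis of every $D_{\cris}(D'_y)$. The Hodge filtrations are the fibers of a filtration of $\bigoplus_j\cO_Yf_j$ by subbundles. In particular, genericity of $D'_y$ is an open condition.
\end{lemma}

\begin{proof}
Each fiber of $t^kD'(\unr(\phi_j^{-1}))$ has one-dimensional $H^0$, namely the $\phi_j$-eigenline. Its $H^2$ vanishes because no two eigenvalues have ratio $p$. Thus (P3) provides $f_j$. The exterior product of the $f_j$ is $t^{\sum k_j}$ times a basis of $\det D'$, so the $f_j$ form a basis of $D'[1/t]$ over a fixed annulus. One value of $m$ in (P1) therefore works for all fibers. Each step of the filtration is then the fiberwise kernel of a map of vector bundles on $Y$, and this map has constant rank.
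\end{proof}

Next consider an extension $0\to\cR_Y(\eta)\to E\to\cR_Y\to0$. Let $e$ be the standard basis of $\cR_Y(\eta)$, put $a=\eta(p)$, and fix a positive integer $N>v_p(a)$. Let $y$ be a point where $\eta|_{\Z_p^\times}=z^h$ with $h\geq N+2$. Then $E_y$ is crystalline, with an eigenbasis $t^{-h}e,f$ in which $f$ lifts $1$. Define $\beta(y)$ by
\[
f-\beta(y)t^{-h}e\in\Fil^0.
\]
By (P1), $E_y$ is split if and only if $\beta(y)=0$. The following is a form of Perrin-Riou's interpolation formula \cite{PR}.

\begin{lemma}\label{lem:formula}
There is $b\in\cO(Y)$ such that at all these points
\[
\beta(y)=c_h\,b(y)\,\frac{1-p^{h-1}/a(y)}{p^h-a(y)},
\]
where $c_h\neq0$ depends only on $h$ and $N$.
\end{lemma}

\begin{proof}
Choose a lift $g\in E$ of $1$ and write $\varphi(g)=g+Ae$. Put $\mu=(1+T)\varphi(T)^N$ and $M=\sum_{k\geq0}a^{-k}\varphi^k(\mu)$. The sum converges on the open unit disc because $N>v_p(a)$. Since $\psi(\mu)=0$, we have $\psi(M)=a^{-1}M$. Let $\res_r(H)$ be the coefficient of $T^{-1}$ in the expansion of $H/(1+T)$ on $|T|=r$. Define $b=\res_r(AM)$ for $r$ close to $1$.

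Specialize at $y$ and put $\alpha=a/p^h$. Write $f=g+He$ with $H\in\cR[1/t]$, so that $A=H-a\varphi(H)$. By (P1), $H-\beta\alpha^mt^{-h}$ has no pole at $\zeta-1$ for $\zeta$ of large order $p^m$. Take $r$ so that its circle contains no pole. By adjunction $\res_{r^{1/p}}(a\varphi(H)M)=\res_r(HM)$. With $\partial=d/dt$, the residue theorem gives, for a single $m$,
\[
b=\res_{r^{1/p}}(HM)-\res_r(HM)=\frac{\beta\alpha^ms_m}{(h-1)!},
\qquad s_m=\sum_{\zeta\text{ of order }p^m}(\partial^{h-1}M)(\zeta-1).
\]
Let $\mu_h=(\partial^{h-1}\mu)(0)$. It is non-zero, as one sees from the Taylor series of $e^t(e^{pt}-1)^N$. We have $\partial^{h-1}M=\partial^{h-1}\mu+(p\alpha)^{-1}\varphi(\partial^{h-1}M)$ and $\psi(\partial^{h-1}\mu)=0$. Hence
\[
s_0=\frac{\mu_h}{1-(p\alpha)^{-1}},\qquad s_1=-\mu_h+\frac{p-1}{p\alpha}s_0,\qquad s_m=\alpha^{-1}s_{m-1}\quad(m\geq2).
\]
So $\alpha^ms_m=\mu_h(1-\alpha)/(1-(p\alpha)^{-1})$, and the formula holds with $c_h=p^h(h-1)!/\mu_h$.
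\end{proof}

\subsection{Density of generic points}

\begin{theorem}\label{thm:local}
Consider a triangulated family with freely varying weights. Assume that every $P_{v,i+1}/P_{v,i-1}$ is non-split at every algebraic point. Then each neighborhood of an algebraic point contains an algebraic point with large gaps at which all $D_v$ are generic. In particular, such points are Zariski dense in $\Omega$.
\end{theorem}

\begin{proof}
We make finitely many moves, each changing one weight by a multiple of $(p-1)p^M$ with $M$ large. By Lemma \ref{lem:constant}, such a move preserves the genericity of any subquotient with large gaps whose weights it does not change. We may therefore treat one $v$ at a time, and we omit $v$.

We show by descending induction on $l$ that we can reach a point with the following property.
\begin{quote}
$(G_l)$: The module $D/P_{l-1}$ has large gaps and is generic. If $l\geq2$, then $k_l+C\leq k_{l-1}\leq k_{l+1}-C$, where $k_{n+1}=\infty$.
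\end{quote}
For $(G_n)$ it suffices to increase $k_{n-1}$, and $(G_1)$ is the theorem. Suppose that $x$ satisfies $(G_{l+1})$. If $l\geq2$, first decrease $k_{l-1}$ until $k_{l-1}\leq k_{l+1}-C$. It remains to make $D/P_{l-1}$ generic by moving $k_l$ to a very negative value.

Let $Y$ be a small disc through $x$ on which only $k_l$ varies. Replace $D$ by $D/P_{l-1}$ and renumber, so that $l=1$. The quotient $D'=D/P_1$ has constant weights $k_2<k_3<\cdots$, and we may assume that it is generic everywhere on $Y$. Take $f_j$ for $j\geq2$ as in Lemma \ref{lem:constant}. The element $t^{-k_2}f_j$ spans a submodule $\cR_Y(\theta_j)\subset D'$, with $\theta_j=z^{-k_2}\unr(\phi_j)$. Its preimage in $D$ is an extension
\[
0\to\cR_Y(\delta_1)\to E_j\to\cR_Y(\theta_j)\to0.
\]

\begin{claim}[Step 1]
After shrinking $Y$, every fiber of every $E_j$ is non-split.
\end{claim}

Recall that $k_2+C\leq k_1\leq k_3-C$ at $x$. Since $D'_x$ is generic, $E_{j,x}$ is saturated in $D_x$, with crystalline quotient of weights $k_3,k_4,\dots$. If $E_{j,x}$ were split, then $D_x$ would be de Rham by (P2), and $P_{2,x}$ would be crystalline. The submodule $P_{1,x}\subset P_{2,x}$ has the larger weight, so the Hodge line of $P_{2,x}$ would be an eigenline. Then $P_{2,x}$ would split, contrary to our assumption. Thus $E_{j,x}$ is non-split.

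At $x$ we have $\phi_1/\phi_j\neq1,p^{-1}$, so $H^0$ and $H^2$ of $\delta_1\theta_j^{-1}$ vanish near $x$. By (P3), the class of $E_j$ is a section of a line bundle there. This proves the claim.

\begin{claim}[Step 2]
For each non-empty $J$ with $1\notin J$ there are units $m_j\in\cO(Y)$, $j\in J$, such that the following holds. At an algebraic point $y$ with $k_1$ very negative, $D_y$ is generic if and only if $\sum_{j\in J}m_j(y)\beta_j(y)\neq0$ for all these $J$. Here $\beta_j$ is the invariant of $E_j(\theta_j^{-1})$ defined above.
\end{claim}

Lift the $f_j$ to eigenvectors in $D_{\cris}(D_y)$, and let $f_1$ be $t^{k_1}$ times the standard basis of $\cR(\delta_1)$. Let $\beta$ be the linear form $f_j\mapsto\beta_j$ on $D_{\cris}(D'_y)$. For $k>k_1$ we have
\[
\Fil^kD_{\cris}(D_y)=\{f-\beta(f)f_1: f\in\Fil^kD_{\cris}(D'_y)\}.
\]
So subsets containing $1$ are non-critical, by the genericity of $D'$. Let $1\notin J$ and $|J|=i$. The genericity of $D'$ shows that $D'_J\cap\Fil^{k_{i+1}}$ is a line bundle, generated by some $\sum_{j\in J}m_jf_j$ with all $m_j$ invertible. The subset $J$ is non-critical exactly when $\beta$ does not vanish on this line.

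\begin{claim}[Step 3]
There are algebraic points of $Y$, with $k_1$ arbitrarily negative, at which all these sums are non-zero.
\end{claim}

Put $h=k_2-k_1$ and $a_j=(\delta_1\theta_j^{-1})(p)$. Apply Lemma \ref{lem:formula} with the same $N$ for all $j$. The sum attached to $J$ is $c_hG_J(y,p^h)$, where
\[
G_J(y,Z)=\sum_{j\in J}m_j(y)b_j(y)\,\frac{1-Z/(pa_j(y))}{Z-a_j(y)}.
\]
By Step 1, no $b_j$ is identically zero. The $a_j$ are distinct, so the residue of $G_J$ at $Z=a_j$ is $(1-1/p)m_jb_j\neq0$. Hence $G_J$ is a non-zero power series in $Z$ over $\cO(Y)$, convergent for small $Z$. Write $G_J=Z^{e_J}(g_J+O(Z))$ with $g_J\neq0$. Choose an algebraic point $y_0$ where no $g_J$ vanishes. Then every $G_J(y,p^h)$ is non-zero once $y$ is close to $y_0$ and $h$ is large. This completes the induction.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $X$ be any irreducible component of the eigenvariety. Suppose that at some $x\in X$ the representation $\rho_x$ is irreducible and
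\begin{equation}\label{eq:star}
\Hom\bigl(\cR(\eta'_{v,i,x}),\textstyle\bigwedge^iD_{v,x}\bigr)=0\qquad\text{for all }v\in S_p,\ 1\leq i<n.
\end{equation}
Then generic classical points are Zariski dense in $X$ and accumulate at every point of algebraic weight.
\end{corollary}

\begin{proof}
Let $X^{\mathrm{irr}}$ be the locus where the Galois representation is irreducible. It is an irreducible rigid space, and by (P3) condition \eqref{eq:star} fails only on a nowhere dense analytic subset of it.

Take a neighborhood as in (E2) of a point of algebraic weight, and one of its irreducible components. Algebraic weights are Zariski dense in every polydisc containing one. So this component contains an open $\Omega\subset X^{\mathrm{irr}}$ which maps isomorphically to a polydisc around an algebraic weight, and on which \eqref{eq:star} holds. We may center $\Omega$ at a non-critical, very $\varphi$-regular point, since these accumulate \cite[Section 6.1]{Bgd}. After shrinking $\Omega$, each $D_v$ is triangulated with parameter $(\delta_{v,j})$, by \cite{KPX,Liu} or \cite[Theorem A]{Bgd}.

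If the $i$-th adjacent extension split at a point, then $D_v$ would have a submodule of rank $i$ and determinant $\cR(\eta'_{v,i})$ there, contradicting \eqref{eq:star}. So Theorem \ref{thm:local} applies. The points it produces are classical by (E3), if we take $C$ large.
\end{proof}

\section{Forms of irregular weight}\label{s:irregular}

Fix $v\in S_p$, an integer $1\leq i<n$, and a place $\lambda\nmid p$ of $F$ which is split over $F^+$.

\subsection{Shimura varieties}
Choose a totally real solvable extension $F'^+/F^+$ of even degree $r$ in which $p$ splits completely, and put $F'=FF'^+$. We may assume that all classical points of the eigenvariety are unipotently ramified away from $p$ over $F'$. Let $S_p'$ be the set of places above $S_p$, and let $\Sigma\subsetneq S_p'$ be the set of $r$ places above $v$. We also view these places as complex embeddings. Fix a place $\lambda'\mid\lambda$ of $F'$.

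Extend the Hermitian space of $G_0$ to $F'$, and change its signature to $(i,n-i)$ at the places in $\Sigma$. As $r$ is even, this can be done with no change at finite places. Let $G/\Q$ be the similitude group of the resulting space $V$. Its Shimura varieties are smooth and projective of dimension $d=ri(n-i)$, and are defined over the Galois closure $\tilde F$ of $F'$. We normalize the universal abelian scheme $A$ so that $(\Lie A)_w$ has rank $i$ for $w\in\Sigma$. Put
\[
\cL=\bigotimes_{w\in\Sigma}\det(\Lie A)_w.
\]
Sections of $\Omega^d\otimes\cL$ are forms of scalar weight $n-1$, one less than the canonical weight.

Fix a sufficiently small tame level whose factor in $\GL_n(F'_{\lambda'})$ is the Iwahori subgroup of matrices which are lower triangular modulo a uniformizer $\varpi_\lambda$. Let $U_\lambda$ be the Hecke operator of
\[
\tau_\lambda=\mathrm{diag}(\varpi_\lambda^{n-1},\varpi_\lambda^{n-3},\dots,\varpi_\lambda^{1-n})\in\SL_n(F'_{\lambda'}).
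\]
It acts by $1$ on the Iwahori-fixed line of any unramified twist of the Steinberg representation.

We have $G(\Q_p)=\Q_p^\times\times\prod_{w\in S'_p}\GL(V_w)$ with $V_w=\Q_p^n$. Write $S_K$ for the Shimura variety of level $K\subset G(\Q_p)$. Let $I$ be the Iwahori subgroup which is lower triangular modulo $p$, and let $N\subset I$ be its upper unipotent subgroup. Let $K_m$ be generated by $\Z_p^\times$, by $N$, and by the elements congruent to $1$ modulo $p^m$.

Over $\C_p$ there is a perfectoid space $S_\infty$ with a period map
\[
\pi:S_\infty\to\mathcal F=\prod_{w\in\Sigma}\mathrm{Gr}(i,V_w),
\]
equivariant for Galois and Hecke actions \cite[Theorem IV.1.1]{Sch3}, \cite[Theorem 2.1.3]{CS}. We let $G(\Q_p)$ act on the left. We use the following facts, and also their analogues at other primes.
\begin{enumerate}
\item[(S1)] The tautological sequence on the factor at $w$ pulls back to
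\[
0\to(\Lie A)_w\otimes\hO(1)\to V_w\otimes\hO\to(\omega_{A^\vee})_w\otimes\hO\to0.
\]
\item[(S2)] Call an affinoid in $\mathcal F$ \emph{good} if its preimage is affinoid perfectoid, comes from an affinoid at finite level, and has a dense subring of functions coming from finite levels. Good affinoids cover $\mathcal F$. Their translates and rational subsets are good.
\item[(S3)] Let $\nu$ be the projection from the pro-\'etale to the \'etale site of a smooth rigid space. Over $\C_p$ one has $R^j\nu_*\hO(j)=\Omega^j$. Over a discretely valued field with perfect residue field one has $R^j\nu_*\hO(j)=\Omega^j$, and cup product with $\log\varepsilon$ identifies this sheaf with $R^{j+1}\nu_*\hO(j)$. On a torus $Y=\mathrm{Sp}\,\C_p\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$, the image of $H^d(Y,\hO^+(d))$ in $\Omega^d(Y)$ is bounded.
\end{enumerate}
For (S3) see \cite[Lemma 5.5 and Remark 6.20]{Sch1} and \cite[Proposition 3.23]{Sch2}. We write $\HT$ for the resulting maps from cohomology in degree $d$ to forms of degree $d$.

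\subsection{Hodge--Tate classes are classical}
Let $\Psi$ be the Pl\"ucker coordinate dual to $e_1\wedge\dots\wedge e_i$. Let $\bB\subset\mathcal F$ be the unit polydisc on which $|\Psi|$ is maximal among the Pl\"ucker coordinates in each factor. Its center $o$ is $\langle e_1,\dots,e_i\rangle$ in each factor. For $K\subset I$ put $\cU_K=\pi^{-1}(\bB)/K$.

For a lower triangular $\bar b$, let $\omega(\bar b)$ be the product over $w\in\Sigma$ of its first $i$ diagonal entries. Let $\bD$ be the unit ball in the dual of the Tate algebra of $N$, with its profinite topology. The group $I$ acts on it by the following rule on Dirac measures:
\[
k[u]=\omega(\bar b)[u']\qquad\text{if }ku=u'\bar b.
\]
Write $\Psi_u=u\Psi$, and let $\bx_w$ be any local generator of the tautological line in $\bigwedge^iV_w\otimes\hO$. Over $\cU_K$ there is a map of pro-\'etale sheaves
\[
\ev:\bD\to\cL\otimes\hO(ri),\qquad [u]\mapsto\bigotimes_{w\in\Sigma}\frac{\bx_w}{\Psi_u(\bx_w)}.
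\]
Indeed, the expression is analytic in $u$. It is equivariant because it is homogeneous of degree $-1$ in $\Psi_u$ in each factor. Composing with $\HT$ gives an Eichler--Shimura map, in the manner of \cite{AIS,CHJ}:
\[
\ES:H^d(S_{K,\C_p},\bD)\to H^0(\cU_{K,\C_p},\Omega^d\otimes\cL)(ri-d).
\]
It commutes with the local Galois action and with $U_\lambda$.

Let $E$ be a finite extension of the completion of $\Q_p^{\mathrm{nr}}$. The group $G_E$ has cohomological dimension one.

\begin{theorem}\label{thm:classical}
Let $W\subset H^d(S_{K,\C_p},\bD)$ be a finitely generated $\Z_p$-submodule which is stable under $G_E$. If the Sen operator of $W[1/p]$ is semisimple, then every element of $\ES(W)$ extends uniquely to a section of $\Omega^d\otimes\cL$ over $S_{K,\C_p}$.
\end{theorem}

\begin{proof}
For $w\in\Sigma$, let $\bB_w$ be the translate of $\bB$ by the transposition $(i,i+1)$ in the factor at $w$. By Proposition \ref{prop:hartogs}, it suffices to extend our sections over each $\pi^{-1}(\bB_w)$. We fix $w$. We may shrink $K$, enlarge $E$, and assume that $W$ is free.

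\begin{claim}[Step 1]
Over $(\pi^{-1}(\bB_w)/K)_E$ there is a class $c\in\mathrm{Ext}^1(\bD,\cL\otimes\hO(ri))$ whose restriction above $\bB\cap\bB_w$ is $\log\varepsilon\cup\ev$.
\end{claim}

On $\bB_w$, the tautological subspace at $w$ has a basis $v_1,\dots,v_i$ which projects to $e_1,\dots,e_{i-1},e_{i+1}$. Put
\[
\bx_0=v_1\wedge\dots\wedge v_i,\qquad \by_0=v_1\wedge\dots\wedge v_{i-1}\wedge e_i .
\]
Then $\Psi(\by_0)=1$, the function $s=\Psi(\bx_0)$ is a coordinate on $\bB_w$, and $\bB\cap\bB_w=\{|s|=1\}$.

The sequence (S1) induces a filtration of $\bigwedge^iV_w\otimes\hO$, whose first two steps contain $\bx_0$ and $\by_0$ respectively. The first two graded pieces are finite level vector bundles tensored with $\hO(i)$ and $\hO(i-1)$. By (S2) we can choose $\bx\equiv\bx_0$ and $\by\equiv\by_0$ modulo $p$, in the same steps, whose images in the graded pieces come from level $K$ over $E$. Thus, for $g\in K\times G_E$,
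\[
g\bx=\varepsilon(g)^i\bx,\qquad g\by=\varepsilon(g)^{i-1}(\by+b_g\bx),
\]
where $b_g$ is a function on $\pi^{-1}(\bB_w)$ depending continuously on $g$. It follows that $b_{gg'}=b_g+\varepsilon(g)g(b_{g'})$. We may assume that $b_g\equiv0$ and $\varepsilon(g)\equiv1$ modulo $p$, and that there is an invariant function $s_0\equiv s$ modulo $p$.

For $u\in N$ we have $\Psi_u\equiv\Psi$ modulo $p$. So $\Psi_u(\by)$ is a unit, and $q_u=\Psi_u(\bx)/\Psi_u(\by)$ is analytic in $u$ and congruent to $s$. Define
\[
c_g([u])=\ev([u])\log(1+b_gq_u).
\]
The logarithm is divisible by $q_u$, which cancels the denominator $\Psi_u(\bx)$ of $\ev$. Hence $c_g$ is a continuous map on $\bD$ which is defined over all of $\pi^{-1}(\bB_w)$.

By homogeneity in $\Psi_u$, an element $g$ acts on maps of this shape by acting on $\bx$, $\by$ and the coefficient functions. It fixes $\ev$ and replaces $q_u$ by $\varepsilon(g)q_u/(1+b_gq_u)$. The formula for $b_{gg'}$ now gives $c_{gg'}=c_g+gc_{g'}$. This continuous cocycle for the torsor with group $K\times G_E$ defines $c$. Where $|s|=1$ we can also form $h([u])=\ev([u])\log(s_0/q_u)$, and
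\[
gh-h=c_g-\log\varepsilon(g)\cdot\ev.
\]
This proves the claim.

\begin{claim}[Step 2]
Every element of $\ES(W)$ extends over $\pi^{-1}(\bB_w)/K$.
\end{claim}

The map $\ES$ sends $W\otimes\C_p(d-ri)$ equivariantly to $H^0(\cU_{K,E},\Omega^d\otimes\cL)\mathbin{\widehat\otimes}\C_p$. It therefore kills the image of the Sen operator. By semisimplicity this image is complementary to the kernel, and the kernel is spanned by $G_E$-invariants \cite{Sen}. So it suffices to extend $\ES(\xi)$ for invariant $\xi$. We view $\xi$ as a map of sheaves $W^\vee\to\hO(d-ri)$.

The inclusion of $W$ is an invariant class in $H^d(S_{K,\C_p},\bD\otimes W^\vee)$. It lifts to a class $\Xi\in H^d(S_{K,E},\bD\otimes W^\vee)$. For finite quotients of the coefficients this follows from Hochschild--Serre. The lifts can be chosen compatibly, because the geometric cohomology groups are finite and $H^1(G_E,-)$ is right exact.

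We have $\ES(\xi)=\HT((\ev\otimes\xi)_*\Xi)$. The class $(c\otimes\xi)\cup\Xi$ has degree $d+1$ and coefficients in $\cL\otimes\hO(d)$. By (S3) it defines a section of $\Omega^d\otimes\cL$ over $\pi^{-1}(\bB_w)/K$. By Step 1, this section agrees up to sign with $\ES(\xi)$ on the overlap.
\end{proof}

\subsection{Vanishing at a Steinberg place}

\begin{theorem}\label{thm:vanishing}
The operator $U_\lambda$ has no non-zero fixed vector in $H^0(S_K,\Omega^d\otimes\cL)$.
\end{theorem}

\begin{proof}
The statement is algebraic, so we may work over $\C_\ell$, where $\lambda\mid\ell$. Choose $\bar\Q\to\C_\ell$ so that the set $\Sigma_1$ of embeddings in $\Sigma$ inducing $\lambda'$ is non-empty. Every embedding in $\Sigma$ induces $\lambda$ on $F$, so none induces the conjugate of $\lambda'$. The $\ell$-adic period map $\pi$ therefore has target $\mathcal F_1\times\mathcal F_2$, where $\mathcal F_1$ is the product over $\Sigma_1$ and $\GL_n(F'_{\lambda'})$ acts trivially on $\mathcal F_2$. Define $\bB_1\subset\mathcal F_1$ like $\bB$. The element $\tau_\lambda^{-1}$ contracts the big cell $\{\Psi\neq0\}$ to its center.

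Suppose that $U_\lambda f=f$ and that $f$ is non-zero on some connected component. Choose a point at infinite level above this component, with period defined over $\bar\Q_\ell$. The group $\SL_n(F'_{\lambda'})$ preserves connected components. It can move the first coordinate of the period into the big cell, and then into $\bB_1$. Let $\bB_2$ be a small polydisc around the second coordinate. Then $\tau_\lambda^{-m}\bB_1\times\bB_2$ is good for large $m$, and so $\bB_1\times\bB_2$ is good. After shrinking the level away from $\lambda'$, its preimage comes from an affinoid $\cU$ in the Shimura variety, and $f|_{\cU}\neq0$.

We ignore Tate twists. By (S1), $\cL\otimes\hO$ has a generator $\mathbf e$ at infinite level, namely $\bigotimes_{\sigma\in\Sigma_1}\bx_\sigma/\Psi(\bx_\sigma)$ times a generator pulled back from $\bB_2$. For small enough level away from $\lambda'$, the module $\cL^+=\hO^+\mathbf e$ descends to $\cU$. We have $\tau_\lambda\mathbf e=\gamma\mathbf e$, where
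\[
\gamma=\prod_{\sigma\in\Sigma_1}\sigma(\varpi_\lambda)^{i(n-i)},\qquad|\gamma|<1.
\]
Let $M^+$ be the image of $H^d(\cU,\cL^+)$ in $H^0(\cU,\Omega^d\otimes\cL)$. It spans this space because $\cU$ is affinoid. Since $\tau_\lambda^{-1}\bB_1\subset\bB_1$, the operator $U_\lambda$ is defined over $\cU$, as an \'etale pullback followed by a finite \'etale trace. Both operations commute with $\HT$, so $U_\lambda M^+\subset\gamma M^+$. Hence $f|_{\cU}\in\bigcap_m\gamma^mM^+$. On a small torus in any component of $\cU$, the lattice $\cL^+$ is commensurable with $\hO^+$, and (S3) shows that the restriction of $M^+$ is bounded. So $f|_{\cU}=0$, a contradiction.
\end{proof}

\subsection{The ordinary locus}
The next lemma will let us compare forms of different weights and levels.

\begin{lemma}\label{lem:ordinary}
Every connected component of $S_{K_m,\C_p}$ contains an open torus $Y$ over which $S_\infty$ has a reduction $\tilde Y$ to an $N$-torsor with $\pi(\tilde Y)=\{o\}$. On $\tilde Y$, the map $\ev$ is the total mass $\bD\to\Z_p$ times an $N$-invariant generator of $\cL\otimes\hO(ri)$.
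\end{lemma}

\begin{proof}
Since $p$ splits completely, the ordinary locus is dense in the special fiber at hyperspecial level \cite{Wed1}. So some point of $S_\infty$ above the given component has ordinary reduction. Its period is given by the Tate module of the multiplicative part, and is therefore rational. Translating by $\prod\SL_n(\Z_p)$, which preserves components, we may assume that the period is $o$. Let $Y$ be a torus through the image of this point, inside one residue disc. Over $Y$ the multiplicative and \'etale parts of $A[p^\infty]$ are constant. This gives $\tilde Y$. The last assertion holds because $N$ fixes $e_1\wedge\dots\wedge e_i$.
\end{proof}

\section{Families near the boundary}\label{s:boundary}

In this section $X$ reaches the boundary and has the Steinberg place $\lambda$.

\subsection{A formal family}
By a point of a ring $R$ we mean a continuous map $R\to\bar\Q_p$. A set of points is dense if it is Zariski dense in $\Spec R$. A property holds at \emph{almost all} points if it holds outside a proper closed subset.

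\begin{lemma}\label{lem:R}
There are a complete noetherian local domain $R$ of characteristic zero with finite residue field, a non-unit $\varpi\in R$ dividing $p$, a character $\chi:\sT(\Q_p)\to R[1/\varpi]^\times$, and a continuous $R$-valued pseudocharacter of $G_F$, with the following properties.
\begin{enumerate}
\item[(a)] The specializations of these data are those of a Zariski dense set of points of $X$.
\item[(b)] Let $\kappa$ be an algebraic weight and let $\epsilon>0$. The points $x$ with $v_p(\varpi(x))<\epsilon$ whose weight is $\kappa$ times a character of finite order are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the pro-$p$ part of $\sT(\Z_p)$ as $\Z_p^g$, and let $\Lambda$ be its Iwasawa algebra. The extended component is finite and surjective over an irreducible Fredholm hypersurface \cite{JN1,JN2}. Its image in weight space is thus the locus where certain elements of $\Lambda$ do not all vanish. By hypothesis one of them is non-zero modulo $p$.

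A non-zero element of $\Lambda/p$ lies in only finitely many prime ideals of the form $([\gamma]-1)$. By induction on $g$, it survives under some surjection $\Z_p^g\to\Z_p$. We can therefore choose a basis $\gamma_0,\dots,\gamma_{g-1}$ as follows. If $\varpi=[\gamma_0]-1$ and $Y_j=[\gamma_j]-1$ for $j\geq1$, then the weight $p=Y_1=\dots=Y_{g-1}=0$ lies in the image.

For large $M$, an open part of the component is finite and surjective over the neighborhood $|p|,|Y_j|\leq|\varpi|^M$ of this weight. Pull it back to $R_0[1/\varpi]$, where
\[
R_0=\Z_p[[\varpi,u_0,\dots,u_{g-1}]]/(\varpi^Mu_0-p),\qquad Y_j=\varpi^Mu_j.
\]
Choose an irreducible component dominating $R_0$, and let $R$ be the normalization of $R_0$ in its function field. Then (a) holds for dimension reasons. The Hecke eigenvalues away from $p$ are power-bounded, so they lie in $R$. As $R$ is compact and reduced, Chebotarev's theorem gives the pseudocharacter.

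It suffices to prove (b) for $R_0$. Let $f\in R_0$ vanish at the points in question. Fix $p$-power roots of unity $\zeta_j$ for $j\geq1$, and substitute $Y_j=\kappa(\gamma_j)\zeta_j-1$. We obtain a Laurent series in $\varpi$ with integral coefficients in a finite extension of $\Q_p$, convergent when $v_p(\varpi)$ is small and positive. It has zeros with $v_p(\varpi)\to0$, so it vanishes. Before the substitution, each Laurent coefficient of $f$ lies in $\Z_p[[Y_1,\dots,Y_{g-1}]]$. It vanishes on a product of infinite sets, so it is zero. Thus $f=0$.
\end{proof}

For any unit $a\in R[1/\varpi]$ we have $|v_p(a(x))|=O(v_p(\varpi(x)))$. The points in (b) therefore have arbitrarily small slopes. If $\kappa$ is dominant and $\epsilon$ is small, they are classical by (E3). For trivial $\kappa$ and small $\epsilon$ we call them \emph{minimal points}.

After a finite extension of $R$, the pseudocharacter is the trace of a semisimple representation $\rho$ over $\mathrm{Frac}\,R$.

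\begin{lemma}\label{lem:image}
The image of $\rho$ is Zariski dense in $\GL_n$. Almost all minimal points are twists of Steinberg at $\lambda$.
\end{lemma}

\begin{proof}
At the given Steinberg point of $X$, the Galois representation is irreducible and some $g$ in the inertia group at $\lambda'$ acts as a regular unipotent \cite{TY}. So the function $\mathrm{tr}((g-1)^{n-1}g')$ is non-zero on $X$ for some $g'$. By Lemma \ref{lem:R}(a) it is non-zero in $R$. Hence $g$ acts as a regular unipotent in $\rho$ and in almost all $\rho_x$. Local-global compatibility gives the second assertion.

Let $H$ be the identity component of the Zariski closure of the image. It is reductive. If its rank were less than $n$, the eigenvalues of the elements of an open subgroup would satisfy a fixed multiplicative relation, up to order. This would persist at every point. By Sen's theorem \cite{Sen}, the Hodge--Tate weights at every classical point would satisfy a fixed linear relation, up to order. This contradicts Lemma \ref{lem:R}(b). So $H$ is a Levi subgroup containing a regular unipotent, that is, $H=\GL_n$.
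\end{proof}

\subsection{Cohomology classes}
Transfer $\chi$ to $G$ by using $\chi_{v'}$ at each place above $v'\in S_p$, and the trivial character on the similitude factor. Let $\cD$ be the unit ball of the distribution module $\cD^{<s}$ of \cite[Section 3]{JN1} over $R[1/\varpi]$, with radius $s$ close to $1$. It is a profinite $R$-module of distributions on $N$, with an action of $\tau_p$ and a continuous action of $I$ given by $k[u]=\chi(\bar b)^{-1}[u']$ for $ku=u'\bar b$. We use the following properties.
\begin{enumerate}
\item[(D1)] The total mass $\cD\to R$ is continuous and $N$-invariant. At a point $x$ with field of values $L$, the distributions can be restricted to analytic functions. If the weight of $x$ is $\omega^{-1}$ times a character of finite order, this gives a $K_m$-equivariant map $\cD\to\bD\otimes L$ with bounded image, for large $m$.
\item[(D2)] Take $M$ large in the proof of Lemma \ref{lem:R}. Then the complex computing $H^*(S_I,\cD)[1/\varpi]$ has a slope decomposition, compatible with specialization. One summand is perfect, and $U_p-\chi(\tau_p)$ is invertible on the other \cite[Sections 2 and 4]{JN1}.
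\item[(D3)] At a minimal point $y$ and for large $m$, the total mass identifies the $\chi_y(\tau_p)$-eigenspace of $U_p$ in $H^d(S_I,\cD_y)[1/p]$ with that in the nebentypus $\chi_y$ part of $H^d(S_{K_m},L)$. This is the control theorem for slope less than $1$ \cite[Theorem 3.2.5]{Han}.
\end{enumerate}

Consider the submodule of $H^d(S_{I,\bar\Q},\cD)[1/\varpi]$ on which $U_p=\chi(\tau_p)$, $U_\lambda=1$, and the unramified Hecke operators of $\GL_n$ at totally split primes act through $\rho|_{G_{F'}}$. By (D2) it is spanned by a finitely generated $R$-module $W\subset H^d(S_{I,\bar\Q},\cD)$ with a continuous action of $G_{\tilde F}$. By generic freeness, $W_x=W\otimes_RL$ is the corresponding eigenspace at almost all points $x$. We view $G_{\tilde F}$ inside $G_F$ through the embedding $v$.

\begin{proposition}\label{prop:W}
\begin{enumerate}
\item[(a)] For almost all minimal points $y$, the map $\HT\otimes L$ is non-zero on $W_y\subset H^d(S_{K_m,\C_p},L)$.
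\item[(b)] For almost all $x$, if $\rho_x|_{G_{F_v}}$ is Hodge--Tate, then the Sen operator of $W_x$ is semisimple.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{lem:image} we may assume that $y$ is Steinberg at $\lambda$. Its base change to $\GL_n$ over $F'$ is then cuspidal. It is conjugate self-dual, cohomological for trivial coefficients, and unramified at inert places. By \cite[Th\'eor\`emes 5.4 and 5.9]{Lab} it descends to the unitary group of $V$, with the same components at split places, unramified components at inert places, and any member of the discrete series packet at infinity.

Take the holomorphic member. It has Iwahori-fixed vectors at the ramified places away from $p$, so it gives a non-zero section of $\Omega^d$ at our level with the required eigenvalues. The locally symmetric variety of the unitary group is open and closed in $S_{K_m}$, and we extend the section by zero. The Hodge--Tate decomposition is Hecke-equivariant, so (a) follows.

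(b) We follow the method of \cite{Nek}. Let $\mathfrak q$ be a prime of $\tilde F$ of degree one and good reduction. We use the congruence relation of \cite{Wed2} in its form for partial Frobenii \cite[Appendix]{Nek}. On cohomology, $\Frob_{\mathfrak q}$ is the product of an element of the center of $G(\mathbf A_f)$ and operators $\Phi_w$ for $w\in\Sigma$. These commute with one another and with Hecke operators, and each $\Phi_w$ is a root of the Hecke polynomial of its factor. Thus, on $W_y$, a scalar multiple of $\Phi_w$ is killed by the characteristic polynomial of $\bigwedge^i\rho_y(\Frob_{\mathfrak q})^{\pm1}$. The sign plays no role. The $e$-th power of any central element acts on $W_y$ by a scalar, where $e$ is the class number of the center at level $I$.

Let $\mathcal P$ be the set of weights of $\PGL_n$ on $\End((\bigwedge^i)^{\otimes r})$, without multiplicity. Put $Q(g,Z)=\prod_{\alpha\in\mathcal P}(Z-\alpha(g))$, and let $\Delta(g)$ be its discriminant. These are regular in $g\in\PGL_n$. The preceding paragraph shows that
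\[
\Delta(\rho(\gamma^e))\,Q(\rho(\gamma^e),\Ad\gamma^e)=0
\]
on $\End(W_y)$, for $\gamma=\Frob_{\mathfrak q}$ and almost all minimal $y$. By density it holds for all $\gamma\in G_{\tilde F}$ on $\mathcal V=\End(W\otimes\mathrm{Frac}\,R)$.

Let $\mathcal G$ be the identity component of the Zariski closure of the Galois image in $\PGL_n\times\GL(\mathcal V)$. It surjects onto $\PGL_n$ by Lemma \ref{lem:image}. Since $\mathcal G$ is irreducible and its $e$-th powers are dense, $Q(g,g')=0$ for all $(g,g')\in\mathcal G$. Taking $g=1$ shows that the kernel $\mathcal N$ of $\mathcal G\to\PGL_n$ is unipotent. So $\mathcal G=\mathcal N\rtimes\PGL_n$.

Every non-zero representation of $\PGL_n$ has a zero weight. If $\mathcal N\neq1$, some $1\neq u\in\mathcal N$ therefore commutes with a maximal torus. For general $g$ in this torus, $gu$ is not semisimple on $\mathcal V$, yet it is killed by the separable polynomial $Q(g,Z)$. Hence $\mathcal N=1$.

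It follows that, on an open subgroup of $G_{\tilde F}$, the representation $\mathcal V$ is a direct summand of a sum of tensor powers of $\rho\otimes\rho^\vee$. The same then holds for $\End(W_x)$ and $\rho_x$ at almost all $x$. If $\rho_x$ is Hodge--Tate at $v$, the Sen operator of $\End(W_x)$ is semisimple, and so is that of $W_x$.
\end{proof}

\section{Genericity on eigenvarieties}\label{s:main}

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible component of the eigenvariety of Section \ref{ss:eigen} which has a Steinberg place and reaches the boundary. Then the generic classical points are Zariski dense in $X$ and accumulate at every point of algebraic weight.
\end{theorem}

\begin{proof}
The Steinberg point lies in $X^{\mathrm{irr}}$. By Corollary \ref{cor:criterion}, it suffices to find a point of $X^{\mathrm{irr}}$ satisfying \eqref{eq:star}. Suppose that there is none. By (P3) and irreducibility, there is a pair $(v,i)$ such that $\cR(\eta'_{v,i,x})$ maps non-trivially to $\bigwedge^iD_{v,x}$ at every $x\in X^{\mathrm{irr}}$. The same is true of $\cR(\eta_{v,i,x})$, by (P3) and the density of non-critical points. We apply Sections \ref{s:irregular} and \ref{s:boundary} with this pair.

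Let $\kappa$ be the inverse of the product of the first $i$ diagonal entries at $v$. Its transfer to $G$ is $\omega^{-1}$. Consider the points of Lemma \ref{lem:R}(b) for this $\kappa$ and small $\epsilon$. Let $\mathcal Z$ be the dense subset of them where $\rho_x$ is irreducible, $\delta_{v,i,x}\neq\delta_{v,i+1,x}$, and Proposition \ref{prop:W}(b) applies.

\begin{claim}[Step 1]
For $x\in\mathcal Z$, the representation $\rho_x|_{G_{F_v}}$ is Hodge--Tate.
\end{claim}

By (E1) its Sen weights are $1,\dots,i,i,\dots,n-1$, with only $i$ repeated. The characters $\eta=\eta_{v,i,x}$ and $\eta'=\eta'_{v,i,x}$ are distinct and have the same weight, so their ratio is not a power of $z$. Hence
\[
\cR(\eta)\oplus\cR(\eta')\to\textstyle\bigwedge^iD_{v,x}
\]
is injective. Its saturation has determinant $\cR(\eta\eta'z^{-e})$ for an integer $e\geq0$. By (P4) we have $e\leq v_p(\eta\eta'(p))<1$, so the image is saturated. The Sen operator of $\bigwedge^iD_{v,x}$ thus has two independent eigenvectors for the lowest weight. The generalized eigenspace for that weight is a line tensored with the two-dimensional generalized eigenspace of $D_{v,x}$ for the weight $i$. The claim follows.

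\smallskip
For $x\in\mathcal Z$ with field of values $L$, let $\theta_0:L\to\Q_p$ be a linear form. After scaling $\theta_0$, property (D1) gives a map $\cD\to\bD$. Write $\xi_{x,\theta_0}\in H^d(S_{K_m,\C_p},\bD)$ for the image of a class $\xi\in W$.

\begin{claim}[Step 2]
We have $\ES(\xi_{x,\theta_0})=0$ for all such $\xi$, $x$ and $\theta_0$.
\end{claim}

After inverting $p$, the image of $W$ is a quotient of $W_x$. Its Sen operator is semisimple by Step 1 and Proposition \ref{prop:W}(b). By Theorem \ref{thm:classical}, $\ES(\xi_{x,\theta_0})$ extends to a global form. The extension is unique, so it is fixed by $U_\lambda$. It vanishes by Theorem \ref{thm:vanishing}.

\begin{claim}[Step 3]
Step 2 contradicts Proposition \ref{prop:W}(a).
\end{claim}

By Proposition \ref{prop:W}(a) there are $\xi\in W$, a minimal point $y$, and a linear form $\theta_1$ on its field of values, such that $\HT(\theta_1(\xi_y))\neq0$. Choose $Y$ as in Lemma \ref{lem:ordinary}, in a connected component where this form is non-zero. The reduction $\tilde Y$ lifts $Y$ to every deeper level $K_m$, and the total mass defines a map of sheaves $\cD\to R$ on $Y$.

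For a continuous $\Z_p$-linear map $\theta:R\to\Z_p$, let $\mathcal H(\theta)\in\Omega^d(Y)$ be the image of $\xi$ under
\[
H^d(S_I,\cD)\to H^d(Y,R)\xrightarrow{\theta}H^d(Y,\Z_p)\xrightarrow{\HT}\Omega^d(Y),
\]
ignoring the Tate twist. By (S3), $\mathcal H$ extends to a bounded linear map on the Banach space $R^*=\Hom_{\mathrm{cts}}(R,\Q_p)$. By Lemma \ref{lem:ordinary} and Step 2, $\mathcal H(\theta_0\circ x)=0$ for all $x\in\mathcal Z$ and all $\theta_0$.

As $\mathcal Z$ is dense, no non-zero element of $R[1/p]$ is killed by all the forms $\theta_0\circ x$. The dual of $R^*$ is $R[1/p]$, so by Hahn--Banach these forms span a dense subspace of $R^*$. Hence $\mathcal H=0$. But $\mathcal H(\theta_1\circ y)=\HT(\theta_1(\xi_y))|_Y$ is non-zero. This contradiction proves the theorem.
\end{proof}

\appendix
\section{Hartogs' theorem}
We keep the notation of Section \ref{s:irregular} and work over $\C_p$.

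\begin{proposition}\label{prop:hartogs}
Let $\mathcal M$ be a vector bundle on $S_K$ and let $f$ be a section over $\cU_K$. Suppose that, at some deeper level, $f$ extends over $\pi^{-1}(\bB_w)$ for each $w\in\Sigma$. Then $f$ extends uniquely to $S_K$.
\end{proposition}

\begin{proof}
The Weyl translates of $\bB$ cover $\mathcal F$. Let $B$ be one of them, and let $B^+$ be the concentric polydisc of radius $p$. A diagonal element of $G(\Q_p)$ contracts both to their center, so both are good by (S2). Shrink $K$, and let $U\subset U^+$ be the corresponding affinoids in $S_K$. Approximating the coordinates of $\pi$ modulo $p$ by functions at finite level gives a map $\pi_0:U^+\to B^+$ with $\pi_0^{-1}(B)=U$.

The closure of $U$ in the proper adic space $S_K$ lies in $U^+$, because the closure of $B$ lies in $B^+$. The valuative criterion shows that $\pi_0:U\to B$ is proper. It is therefore finite, being a map of affinoids. It is flat because both sides are smooth of pure dimension $d$. So $\mathcal M(U)$ is a finite projective $\cO(B)$-module.

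Let $B^\circ$ be the tube over a non-empty Zariski open subset of the reduction of $B$. Its preimages under $\pi$ and $\pi_0$ agree, so the sections of $\mathcal M$ above it form $\mathcal M(U)\otimes_{\cO(B)}\cO(B^\circ)$. Restriction between two such tubes is therefore injective. If the complement has codimension at least two, then $\cO(B^\circ)=\cO(B)$, and every section above $B^\circ$ extends to $U$.

For $w\neq w'$ we have $\bB_w\cap\bB_{w'}\subset\bB$, so $f$ is defined above $\bB\cup\bigcup_w\bB_w$. In the special fiber, the complement of $\bB$ is a union of irreducible divisors indexed by $\Sigma$, and $\bB_w$ meets the one indexed by $w$. The complement of the union thus has codimension at least two, and $f$ extends above each $B$. By the injectivity of restriction, these extensions glue and are unique. Uniqueness shows that the result descends to the original level.
\end{proof}

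\end{document}
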